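\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand\themain{\Alph{main}}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exemple}[theo]{Example}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\numberwithin{equation}{section}

\def\C{\mathbb{C}} \def\N{\mathbb{N}} \def\Z{\mathbb{Z}}
\def\Ab{\mathbf{A}} \def\Pb{\mathbf{P}} \def\Zb{\mathbf{Z}}
\def\CC{\mathcal{C}} \def\XC{\mathcal{X}} \def\ZC{\mathcal{Z}}
\def\pG{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec} \DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}   \DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}     \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Recognizing Calogero--Moser spaces}
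\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Calogero--Moser space of a complex reflection group carries two
integrable systems. Their degrees for the $\C^\times$-action have opposite
signs, and together they define a finite morphism. We prove that this
structure, with a transversality condition at infinity, characterizes
Calogero--Moser spaces among all normal affine Poisson varieties. The group
is not part of the hypotheses: it is reconstructed from the Poisson bracket.
In particular, we obtain the full list of smooth varieties with such a
structure. The method also shows that a symplectic singularity with an
equidimensional contraction of weight one onto a Lagrangian is the cotangent
bundle of an orbifold. Independently, we solve a problem of Bonnaf\'e and
Thiel by finding the minimal generators of the center of the rational
Cherednik algebra of type $H_4$.
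\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite group of automorphisms of a complex vector space $V$ of
dimension $n$. Etingof and Ginzburg~\cite{EG} deform $(V\times V^*)/W$ into a
family of Poisson varieties $\ZC_c(V,W)$, the {\it Calogero--Moser spaces},
which are the spectra of the centers of the rational Cherednik algebras at
$t=0$. Three structures survive the deformation: a $\C^\times$-action and the
two Poisson commutative subalgebras $\C[V]^W$ and $\C[V^*]^W$. For the
symmetric group, these subalgebras are the Calogero--Moser system and its
dual in the sense of Ruijsenaars~\cite{Rui}.

Much of the theory is written in terms of these structures. The {\it
families} correspond to the $\C^\times$-fixed points, and the {\it cells} of
Bonnaf\'e and Rouquier~\cite{BR} come from the ramification of the finite map
$\ZC_c\to V/W\times V^*/W$. Several questions in~\cite{Bon}
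and~\cite[\S4.D]{BT} ask whether some Poisson variety which inherits these
structures is again a Calogero--Moser space. Bonnaf\'e and Thiel answer this
in type $G_4$ by computing equations. One would like to know what
a Calogero--Moser space is intrinsically, and whether the same geometry can
exist without a group behind it. We show that it cannot.

\subsection{The characterization}

Let $X$ be an irreducible normal affine Poisson variety of dimension $2n>0$,
with a $\C^\times$-action preserving the bracket. The action need not be
faithful. A {\it dual pair} on $X$ consists of homogeneous functions
$f_1,\dots,f_n$ of degrees $d_i>0$ and $g_1,\dots,g_n$ of degrees $-e_j<0$
such that:
\begin{itemize}
\item[(D1)] $\{f_i,f_j\}=\{g_i,g_j\}=0$ for all $i$, $j$;
\item[(D2)] the morphism $\Upsilon=(f,g):X\to\C^{2n}$ is finite.
\end{itemize}
Define a proper function $\rho$ and a matrix-valued function $M$ on $X$ by
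$$\rho=1+\sum_i|f_i|^{1/d_i}+\sum_j|g_j|^{1/e_j},\qquad
M_{ij}=\frac{\{f_i,g_j\}}{\rho^{\,d_i+e_j-2}}.$$
The pair is {\it transverse at infinity} if:
\begin{itemize}
\item[(D3)] $M$ is bounded, and $\det M$ does not tend to $0$ as
$\rho\to\infty$.
\end{itemize}

\begin{main}\label{A}
The variety $X$ admits a dual pair which is transverse at infinity if and
only if it is isomorphic, as a Poisson variety with a $\C^\times$-action, to
$\ZC_c(V,W)$ for some finite group $W\subset\GL(V)$ and some parameter $c$.

Given such a pair, the isomorphism can be chosen so that $f$ and $g$ are
homogeneous systems of parameters of $\C[V]^W$ and $\C[V^*]^W$. If the general
fiber of $f:X\to\C^n$ is connected, then $W$ is a complex reflection group
with degrees $d_1,\dots,d_n$.
\end{main}

Apart from normality, nothing is assumed about the singularities of $X$. Nor
is it assumed that the bracket is non-degenerate on the whole smooth locus.

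\subsection{Further results and applications}

Theorem~\ref{A} reduces the classification of these varieties to that of
finite linear groups. For instance, the smooth ones are the products of
copies of $\C^2$ and of smooth Calogero--Moser spaces of types
$\mathfrak{S}_m$, $G(\ell,1,m)$ and $G_4$ (Corollary~\ref{coro:smooth}).

The central step of the proof involves only one of the two integrable
systems. It gives a uniformization theorem for symplectic singularities in
the sense of Beauville~\cite{Bea}.

\begin{main}\label{B}
Let $X$ be an affine variety of dimension $2n$ with symplectic singularities.
Assume that $\C[X]$ is $\N$-graded with Poisson bracket of degree $-1$, and
that all fibers of $X\to B=\Spec\C[X]_0$ have dimension $n$. Then, \'etale
locally on $B$, this morphism is of the form
$$(T^*B')/G\longrightarrow B'/G,$$
where $G$ is a finite group acting on a smooth variety $B'$. In particular,
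$X$ has quotient singularities.
\end{main}

Our last result is independent of the other two. The algorithms of~\cite{BT}
start from generators of $\C[V\times V^*]^W$. In type $H_4$ these could not be
computed, and even the number of generators of $\Z$-degree $0$ was left as an
open problem~\cite[\S3.E]{BT}. Since $V^*\simeq V$ in this case, the group
$\SL_2(\C)$ acts on the invariant ring. We write $S^b$ for its simple module
of dimension $b+1$.

\begin{main}\label{C}
Let $W$ be of type $H_4$. A minimal space of generators of
$\C[V\times V^*]^W$ is as follows.
$$\begin{array}{|c||c|c|}
\hline
\text{Total degree} & \SL_2(\C)\text{-module} & \text{Dimension}\\
\hline\hline
2 & S^2 & 3\\
12 & S^{12}\oplus S^0 & 14\\
20 & S^{20}\oplus S^{12}\oplus S^0 & 35\\
30 & S^{30}\oplus S^{24}\oplus S^{20}\oplus S^{12}\oplus S^0 & 91\\
\hline
\end{array}$$
Hence the center of the generic rational Cherednik algebra has $143$ minimal
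generators over the ring of parameters. Exactly $11$ of them have
$\Z$-degree $0$.
\end{main}

\subsection{Methods and earlier work}

Namikawa~\cite{Nam1} and Bellamy~\cite{Bel2} proved that the graded Poisson
deformations of $(V\times V^*)/W$ are Calogero--Moser spaces, and we use this
in the last step. The work here consists in finding $V$ and $W$. We
degenerate $X$ to a cone which is generically a cotangent bundle. On each
general fiber, suitable powers of the $g_j$ define a finite homogeneous map
$\C^n\to\C^n$. Such maps have an affine moduli space, and the symplectic form
prevents them from degenerating along a divisor of the base. So they are all
isomorphic, and $W$ appears as the monodromy group of this isotrivial family.

Deducing isotriviality from the non-vanishing of a resultant is an idea from
algebraic dynamics~\cite{PST}. The closest characterization known to us is
Namikawa's work on toric hyperk\"ahler varieties~\cite{Nam2}, in which the
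integrable system generates a torus rather than a vector group.
Theorem~\ref{B} is a singular relative of the characterization of
projectivized cotangent bundles among contact manifolds~\cite{KPSW}. It was
recently shown that finite or equidimensional normal images of varieties with
quotient singularities have quotient singularities~\cite{FC,LS}. In
Theorem~\ref{B}, this property of the total space is a conclusion.

Theorem~\ref{C} confirms, for two vectors in type $H_4$, the degree bound
conjectured by Hunziker~\cite{Hun}. Restriction to the invariant quadric was
used by Sarti~\cite{Sar} to study invariants of one vector. Generators of low
degree for two vectors can be predicted from Molien series, as in~\cite{BMR}.

These results have two limits. Condition (D3) cannot be removed
(Example~\ref{ex:wild}), and we do not classify the dual pairs which fail it.
The proof of Theorem~\ref{C} uses the structure of $\mathrm{SO}_4$ and does
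not apply to $E_6$, $E_7$ or $E_8$.

\section{Calogero--Moser spaces and their deformations}

Varieties are complex and irreducible. A {\it bi-graded Poisson algebra} is a
finitely generated commutative $(\N\times\N)$-graded $\C$-algebra $A$ with
$A_{0,0}=\C$ and a Poisson bracket of bi-degree $(-1,-1)$. An element of
bi-degree $(i,j)$ has {\it total degree} $i+j$ and {\it $\Z$-degree} $i-j$.
The subalgebras
$$A^+=\bigoplus_iA_{i,0}\qquad\text{and}\qquad A^-=\bigoplus_jA_{0,j}$$
are Poisson commutative for reasons of degree.

\subsection{The center}

Let $W\subset\GL(V)$ be finite, not necessarily generated by reflections. Let
$\CC$ be the space of conjugation-invariant functions on the set of
reflections of $W$, and let $\Zb$ be the center of the generic rational
Cherednik algebra at $t=0$. We need the following facts
(see~\cite[\S3--4]{EG} and~\cite[\S2]{BT}).

The algebra $\Zb$ is a bi-graded Poisson algebra. It is flat over the Poisson
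central subalgebra $\C[\CC]$, whose generators have bi-degree $(1,1)$, and its
fiber at $0\in\CC$ is $\C[V\times V^*]^W$. We have $\Zb^+=\C[V]^W$ and
$\Zb^-=\C[V^*]^W$, and $\Zb$ is finite over
$\C[\CC]\otimes\Zb^+\otimes\Zb^-$. The space $\ZC_c(V,W)$ is the fiber of
$\Spec\Zb$ over $c$. For an indeterminate $\kappa$ of bi-degree $(1,1)$, we
denote by $\Zb_{\kappa c}$ the base change of $\Zb$ along
$\kappa\mapsto\kappa c$.

\subsection{Bi-graded deformations}

We use two results. First, a conical symplectic singularity has a graded
Poisson deformation from which every flat Poisson deformation over a
positively graded base is induced, by a homogeneous morphism of bases
(\cite[Theo.~5.5]{Nam1}; see also~\cite[\S2]{Los}). Second, for
$(V\times V^*)/W$ the base of this deformation is the quotient of $\CC$ by a
finite linear group, and its pull-back to $\CC$ is
$\Spec\Zb$~\cite[Theo.~1.4]{Bel2}.

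\begin{prop}\label{prop:def}
Let $\Ab$ be a bi-graded Poisson algebra, and let $\kappa\in\Ab_{1,1}$ be a
Poisson central non-zero-divisor. Assume that
$\Ab/\kappa\Ab\simeq\C[V\times V^*]^W$ as bi-graded Poisson algebras. Then
$\Ab\simeq\Zb_{\kappa c}$ as bi-graded Poisson $\C[\kappa]$-algebras, for some
$c\in\CC$.
\end{prop}

\begin{proof}
A homogeneous morphism from $\Spec\C[\kappa]$ to the above quotient of $\CC$
is determined by the image of $1$, so it lifts to a map
$\kappa\mapsto\kappa c$. We obtain a Poisson $\C[\kappa]$-isomorphism
$\Ab\simeq\Zb_{\kappa c}$ which respects the total degree and is the given
one modulo $\kappa$.

It remains to compare the two $\Z$-gradings on $\Ab$. They are given by two
derivations of total degree $0$, which kill $\kappa$ and agree modulo
$\kappa$. If they differ, their difference is $\kappa^m\delta$, where $m\ge1$
and $\delta$ induces a non-zero derivation of $\C[V\times V^*]^W$ of total
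degree $-2m$. Since $W$ acts freely in codimension one on $V\times V^*$, this
derivation lifts to a polynomial vector field. This is impossible, as a
non-zero homogeneous polynomial vector field has degree at least $-1$.
\end{proof}

We also recall the {\it slice lemma}, a consequence of Taylor's formula. Let
$D_1,\dots,D_n$ be commuting locally nilpotent derivations of a commutative
$\C$-algebra $R$, and assume that $D_i(\xi_j)=\delta_{ij}$ for some
$\xi_j\in R$. Then $R$ is the polynomial ring in $\xi_1,\dots,\xi_n$ over
$\bigcap_i\ker D_i$.

\section{Lagrangian fibrations with linear fibers}\label{sec:fib}

\begin{quote}
{\bf Hypothesis and notation.} {\it In this section,
$A=\bigoplus_{k\ge0}A_k$ is a finitely generated graded Poisson domain of
dimension $2n$. The bracket has degree $-1$ and is non-degenerate on
$\Frac(A)$, and $O=A_0$ has dimension $n$. We set $X=\Spec A$, $B=\Spec O$,
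$K=\Frac(O)$ and $A_K=K\otimes_OA$.}
\end{quote}

\subsection{The generic fiber}

\begin{lem}\label{lem:generic}
The map $a\mapsto\{a,-\}$ on elements of degree one induces an isomorphism of
graded Poisson algebras $A_K\simeq\Sym_K\Der(K)$.
\end{lem}

\begin{proof}
Choose algebraically independent $f_1,\dots,f_n\in O$ and set
$D_i=\{-,f_i\}$. These are commuting $K$-linear derivations of $A_K$ of
degree $-1$. By non-degeneracy they are linearly independent over $\Frac(A)$,
so their common kernel is algebraic over $K$. This kernel is graded, so it
equals $K$. Hence the homomorphism of graded $K$-algebras
$$A_K\longrightarrow K[\xi_1,\dots,\xi_n],\qquad
a\longmapsto\sum_{|\alpha|=\deg a}D^\alpha(a)\,\frac{\xi^\alpha}{\alpha!},$$
is injective. It turns $D_i$ into $\partial/\partial\xi_i$.

Suppose that a non-zero $K$-linear combination $D$ of the $D_i$ kills all
elements of degree one. If $a$ has degree $k\ge1$, then all derivatives of
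order $k-1$ of $D(a)$ vanish, so $D(a)=0$. This contradicts the linear
independence of the $D_i$. So the image contains all linear forms, and
$A_K=K[\xi_1,\dots,\xi_n]$ with $\{\xi_i,f_j\}=\delta_{ij}$. Finally,
$\{\xi_i,\xi_j\}$ has degree one and is killed by all $D_l$, so it vanishes.
\end{proof}

Let $U$ be the largest open subset of the smooth locus of $B$ over which this
isomorphism identifies $X$ with the cotangent bundle. It is non-empty because
$A$ is finitely generated. We write $X_U\simeq T^*U$ for its preimage.

\subsection{Fibers in codimension one}

For the rest of Section~\ref{sec:fib}, we assume that {\it $X$ is normal and
the bracket is non-degenerate outside a closed subset of codimension at least
two}. Then $B$ is normal too.

Let $D\subset B$ be a prime divisor with local ring $R$. Choose a uniformizer
$t$ and elements $s_2,\dots,s_n\in R$ lifting a transcendence basis of the
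residue field. Let $\tau,\sigma_2,\dots,\sigma_n\in A_K$ correspond to the
derivations $\partial/\partial t$ and $\partial/\partial s_j$.

\begin{lem}\label{lem:codim1}
There is an integer $e\ge1$ such that, with $u=t^{1/e}$ and
$\eta=eu^{e-1}\tau$,
$$R\otimes_OA=K[\tau,\sigma]\cap R[u][\eta,\sigma].$$
\end{lem}

\begin{proof}
Since $t$ is not a unit of $R\otimes_OA$, some prime divisor of $X$ dominates
$D$. Let $E$ be any such divisor, and let $e$ be the order of $t$ along $E$.
We work analytically near a general point of $E$. There $t=u^e$ for a local
equation $u$ of $E$, and $du,ds_2,\dots,ds_n$ are linearly independent.

The symplectic form $\omega$ is holomorphic and non-degenerate at this point.
Its contraction with the vector field of the grading is therefore holomorphic.
Up to sign, this contraction is the Liouville form
$$\lambda=\tau\,dt+\sum_j\sigma_j\,ds_j=\eta\,du+\sum_j\sigma_j\,ds_j.$$
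So $\eta$ and the $\sigma_j$ are holomorphic. As $d\lambda=\pm\omega$ is
non-degenerate, $(u,s,\eta,\sigma)$ is a system of local coordinates on $X$.

It follows that $\sum a_{k,\alpha}\tau^k\sigma^\alpha\in K[\tau,\sigma]$ is
regular along $E$ if and only if its coefficients as a polynomial in
$(\eta,\sigma)$ lie in $R[u]$. Explicitly, the condition is
$$\ord_D(a_{k,\alpha})\ge k(1-1/e)\qquad\text{for all $k$, $\alpha$.}$$
By normality, $R\otimes_OA$ is defined inside $A_K$ by these conditions for
all $E$ dominating $D$. The condition with the largest $e$ implies the others.
\end{proof}

\subsection{The moduli map}\label{sub:moduli}

Assume moreover that {\it $A$ is finite over $O[g_1,\dots,g_n]$ for some
$g_1,\dots,g_n\in A_d$, with $d\ge1$}.

Let $N$ be the variety of $n$-tuples of forms of degree $d$ on $\C^n$ whose
only common zero is $0$. It is affine, being defined by the non-vanishing of
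the resultant. The group $\GL_n(\C)$ acts on $N$ by substitution. The
stabilizer of $h\in N$ preserves each fiber of the finite map
$h:\C^n\to\C^n$, so it is finite. Hence all orbits are closed, and they are
the points of the affine variety $\mathcal M=\Spec\C[N]^{\GL_n(\C)}$.
Restricting $g$ to the fibers of the vector bundle $X_U\to U$ gives a morphism
$$\mu:U\longrightarrow\mathcal M.$$

\begin{prop}\label{prop:hartogs}
The morphism $\mu$ extends to $B$.
\end{prop}

\begin{proof}
We keep the notation of Lemma~\ref{lem:codim1}. By that lemma, the $g_j$ are
forms in $(\eta,\sigma)$ with coefficients in $R[u]$, and the elements
$\eta^e,\sigma_2,\dots,\sigma_n$ lie in $R\otimes_OA$. These elements are
integral over $R[g]$ and homogeneous of positive degree. So each has a power
in the ideal of $R[u][\eta,\sigma]$ generated by the $g_j$. The resultant of
$g$ with respect to $(\eta,\sigma)$ is therefore a unit of $R[u]$, and $g$
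defines an $R[u]$-point of $N$.

Consequently $\mu^*\C[\mathcal M]\subset K\cap R[u]=R$. This holds for every
prime divisor of the normal variety $B$, so $\mu^*\C[\mathcal M]\subset O$.
\end{proof}

\subsection{Uniformization}

We keep the assumptions of~\S\ref{sub:moduli}, and write $y_1,\dots,y_n$ for
the coordinates on $\C^n$.

\begin{lem}\label{lem:cover}
Let $G\subset\GL_n(\C)$ be finite, let $U'\to U$ be a connected principal
$G$-bundle, and let $X_U\simeq(U'\times\C^n)/G$ be an isomorphism of vector
bundles. Let $B'=\Spec O'$ be the normalization of $B$ in $\C(U')$. Assume
that the morphism $U'\to N$ defined by $g$ extends to $B'$. Then:
\begin{itemize}
\item[(a)] $A=O'[y]^G$, and $B'\times\C^n\to X$ is \'etale in codimension
one.
\item[(b)] The bracket extends to $O'[y]$, and the derivations
$\partial_i=\{y_i,-\}$ of $O'$ form a basis of $\Der(O')$.
\end{itemize}
\end{lem}

\begin{proof}
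By assumption, the $g_j$ lie in $O'[y]$ and their common zero set is
$B'\times\{0\}$. So $O'[y]$ is finite over $O'[g]$, hence over $O[g]$. Now $A$
and $O'[y]^G$ are normal, are finite over $O[g]$, and have the same fraction
field. So they are equal. The fixed locus of $\gamma\in G\setminus\{1\}$ is
$(B')^\gamma\times(\C^n)^\gamma$, which has codimension at least two. This
proves~(a).

By~(a), the bracket is regular and non-degenerate in codimension one on the
normal variety $B'\times\C^n$. In particular it preserves $O'[y]$. It has
degree $-1$ in $y$, so $\{O',O'\}=0$ and $\partial_i(O')\subset O'$.
Non-degeneracy then says that the $\partial_i$ form a basis of the tangent
sheaf of $B'$ in codimension one. Now (b) follows from the normality of $B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $A=\C[X]$ and $b\in B$. The fiber over $b$ is a cone of dimension $n$, so
there are $g_1,\dots,g_n$ of a common positive degree whose only common zero
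on this fiber is the vertex. The proper morphism $\mathrm{Proj}(A/(g))\to B$
misses $b$. After shrinking $B$, the algebra $A$ is therefore finite over
$O[g]$, and Proposition~\ref{prop:hartogs} gives $\mu:B\to\mathcal M$.

Choose $h\in N$ over $\mu(b)$, with stabilizer $\Gamma$. Luna's slice
theorem~\cite{Lun} provides a $\Gamma$-stable locally closed affine subvariety
$\Sigma\subset N$ containing $h$, such that $\Sigma/\Gamma\to\mathcal M$ is
\'etale and
$$\GL_n(\C)\times^\Gamma\Sigma\simeq N\times_{\mathcal M}(\Sigma/\Gamma).$$
Replacing $B$ by a connected \'etale neighborhood of $b$, we may assume that
$\mu$ lifts to $\Sigma/\Gamma$. The frame bundle of $X_U$ then maps
equivariantly to $\GL_n(\C)\times^\Gamma\Sigma$, and the preimage of $\Sigma$
is a principal $\Gamma$-bundle over $U$. Let $U'$ be one of its connected
components and let $G\subset\Gamma$ be the stabilizer of $U'$. Since
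$\Sigma\to\Sigma/\Gamma$ is finite, the morphism $U'\to\Sigma$ extends to
$B'$. So Lemma~\ref{lem:cover} applies.

Symplectic singularities are canonical~\cite{Bea}. By
Lemma~\ref{lem:cover}(a) and~\cite[Prop.~5.20]{KM}, the variety
$B'\times\C^n$ is klt, and so is $B'$. A klt variety with locally free tangent
sheaf is smooth~\cite[Theo.~6.1]{GKKP}. Thus $B'$ is smooth, and
Lemma~\ref{lem:cover}(b) identifies $B'\times\C^n$ with $T^*B'$.
\end{proof}

\begin{rema}
In Theorem~\ref{B}, it is not enough that $X$ be normal with symplectic
smooth locus. A singular normal surface $S$ with free tangent sheaf is
constructed in~\cite{OAI}, and $\Spec\Sym\Der(\C[S])\simeq S\times\C^2$ is
then a counterexample.
\end{rema}

\section{Proof of the characterization}

\subsection{The conical case}

In the presence of a second grading, no hypothesis on the singularities is
needed.

\begin{theo}\label{theo:cone}
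Let $A$ be a normal bi-graded Poisson domain whose bracket is non-degenerate
on $\Frac(A)$. Assume that $A$ is finite over $A^+\otimes A^-$. Then there is
a finite group $W\subset\GL(V)$ such that $A\simeq\C[V\times V^*]^W$ as
bi-graded Poisson algebras.
\end{theo}

\begin{proof}
Let $X=\Spec A$ have dimension $2n$, and set $B^\pm=\Spec A^\pm$. Since
$A^\pm$ is Poisson commutative, $\dim B^\pm\le n$, and equality holds by
finiteness. So Lemma~\ref{lem:generic} applies to each of the two gradings. It
gives dense open subsets $U^\pm\subset B^\pm$ over which $X$ is smooth and
symplectic. The rest of $X$ is finite over
$(B^+\setminus U^+)\times(B^-\setminus U^-)$, so it has codimension at least
two.

Grade $A$ by the second degree, so that $O=A^+$ and $U=U^+$. Choose a system
of parameters $g_1,\dots,g_n$ of $A^-$, homogeneous of a common bi-degree
$(0,d)$. All the assumptions of Section~\ref{sec:fib} now hold.

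Let $T=\C^\times$ act through the first degree. It rescales the bracket, so it
preserves $U$. It maps fibers of $X_U$ linearly onto fibers, and it fixes the
$g_j$. Hence $\mu$ is $T$-invariant. By Proposition~\ref{prop:hartogs},
$$\mu^*\C[\mathcal M]\subset O^T=\C,$$
so $\mu$ is constant. Let $h\in N$ represent its value. The variety
$$\{(b,\varphi)\mid b\in U,\ \varphi:\C^n\to X_b
\text{ a linear isomorphism},\ g\circ\varphi=h\}$$
is a principal bundle over $U$ under the stabilizer of $h$. Let $U'$ be a
connected component, with stabilizer $W\subset\GL_n(\C)$. The morphism
$U'\to N$ is constant, so Lemma~\ref{lem:cover} gives $A=O'[y]^W$.

The group $T$ acts on $U'$ by composition with $\varphi$, commuting with $W$.
This grades $O'$, and the degrees are non-negative since $O'$ is a domain
integral over $O$. So the bi-grading of $A$ extends to $O'[y]$, with $y_i$ of
bi-degree $(0,1)$. The bracket $\{y_i,y_j\}$ has bi-degree $(-1,1)$, so it
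vanishes. Therefore the $\partial_i$ commute. They have degree $-1$, so they
are locally nilpotent.

Let $\varepsilon$ be the Euler derivation of $O'$. By
Lemma~\ref{lem:cover}(b), $\varepsilon=\sum_ix_i\partial_i$ with $x_i\in O'$
of degree one. The relation $[\partial_j,\varepsilon]=\partial_j$ reads
$\partial_j(x_i)=\delta_{ij}$. Since $O'$ is a domain of dimension $n$, the
slice lemma gives $O'=\C[x_1,\dots,x_n]$. Finally, $W$ fixes $\varepsilon$, so
it acts on the spans of the $x_i$ and of the $y_i$ by dual representations.
\end{proof}

\subsection{Degeneration to a cone}\label{sub:rees}

Let $(f,g)$ be a dual pair on $X$ which is transverse at infinity, and set
$Z=\C[X]$. We bi-grade $Z[\kappa^{\pm1}]$ by giving $\kappa^jz$ the bi-degree
$(m+j,j)$ when $z$ has degree $m$. We endow it with the bracket
$$\{\kappa^jz,\kappa^{j'}z'\}=\kappa^{j+j'-1}\{z,z'\},$$
which has bi-degree $(-1,-1)$. The elements $f_i$ and $G_j=\kappa^{e_j}g_j$
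have bi-degrees $(d_i,0)$ and $(0,e_j)$.

Let $\Ab$ be the integral closure of the polynomial ring $\Pb=\C[\kappa,f,G]$
in $Z[\kappa^{\pm1}]$. It is a normal domain, finite over $\Pb$. It is
$(\N\times\N)$-graded with $\Ab_{0,0}=\C$, and it satisfies
$\Ab[\kappa^{-1}]=Z[\kappa^{\pm1}]$. Thus $X$ is the fiber $\{\kappa=1\}$ of
$\XC=\Spec\Ab$. We denote the scheme-theoretic fiber $\{\kappa=0\}$ by $X_0$.

\begin{lem}\label{lem:rees}
The algebra $\Ab$ is stable under the bracket, and the function
$\Delta=\det(\{f_i,G_j\})$ is non-zero at some point of $X_0$.
\end{lem}

\begin{proof}
Let $z=\{f_i,g_j\}\in Z$, the bracket being taken in $Z$. Let
$\mathbf t^r+\sum_ka_k\mathbf t^{r-k}$ be its characteristic polynomial over
$\C(f,g)$. Then $a_k\in\C[f,g]$ is homogeneous of degree $k(d_i-e_j)$. Over a
general point of $\C^{2n}$, the roots of this polynomial are the values of $z$
on the fiber of $\Upsilon$. So (D3) shows that $|a_k|$ is bounded by a
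constant times $\rho^{k(d_i+e_j-2)}$. By Cauchy's estimates, each monomial
$f^\alpha g^\beta$ of $a_k$ satisfies
$$\alpha\cdot d+\beta\cdot e\le k(d_i+e_j-2),\qquad
\alpha\cdot d-\beta\cdot e=k(d_i-e_j).$$
Thus $\beta\cdot e\le k(e_j-1)$, which means that
$\kappa^{k(e_j-1)}a_k\in\Pb$. Hence $\{f_i,G_j\}=\kappa^{e_j-1}z$ belongs to
$\Ab$.

By (D1), the Poisson bivector on $\XC$ is
$$\sum_{i,j}\{f_i,G_j\}\,
\frac{\partial}{\partial f_i}\wedge\frac{\partial}{\partial G_j}.$$
Near a general point of a component of $X_0$ of multiplicity $m$, the
functions $(\kappa^{1/m},f,G)$ are local coordinates on $\XC$, so the bivector
is regular there. It is also regular where $\kappa\neq0$. By normality, the
bracket preserves $\Ab$.

Since $\Ab$ is finite over $\Pb$, the set
$$\mathcal S=\Bigl\{|\kappa|^{1/2}+\sum_i|f_i|^{1/d_i}
+\sum_j|G_j|^{1/e_j}=1\Bigr\}\subset\XC$$
is compact. Let $\C^\times$ act through the total degree. For $x\in X$, the
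point $\hat x=\rho(x)^{-1}\cdot x$ lies in $\mathcal S$, and
\begin{equation}\label{eq:hat}
\kappa(\hat x)=\rho(x)^{-2},\qquad M_{ij}(x)=\{f_i,G_j\}(\hat x).
\end{equation}
If $\Delta$ vanished at every point of $X_0$, compactness would give
$\det M(x)\to0$ as $\rho(x)\to\infty$, contrary to (D3).
\end{proof}

\subsection{The special fiber}

At this stage, $X_0$ could be reducible or non-reduced.

\begin{prop}\label{prop:fiber}
There is a finite group $W\subset\GL(V)$ such that
$\Ab/\kappa\Ab\simeq\C[V\times V^*]^W$ as bi-graded Poisson algebras.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rees}, some minimal prime $\pG$ over $\kappa$ does not
contain $\Delta$. This ideal is bi-homogeneous and Poisson. The domain
$\Ab/\pG$ has dimension $2n$ and is finite over $\C[f,G]$, and its bracket is
generically non-degenerate. The domain $\Ab^+$ is finite over $\C[f]$, so it
maps isomorphically onto $(\Ab/\pG)^+$.

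Let $K=\Frac(\Ab^+)$, and grade $\Ab_K=K\otimes_{\Ab^+}\Ab$ by the second
degree. Lemma~\ref{lem:generic}, applied to $\Ab/\pG$, provides elements
$\xi_j\in\Ab_K$ of degree one with $\{\xi_j,f_i\}\equiv\delta_{ij}$ modulo
$\pG$. These brackets lie in $K$, so the congruences are equalities. By the
slice lemma, $\Ab_K=C[\xi_1,\dots,\xi_n]$, where $C$ is a graded $K$-algebra
of transcendence degree one containing $\kappa$. If $a\in C$ has degree $k$,
then $a/\kappa^k$ is algebraic over $K$. It therefore lies in the normal ring
$\Ab_K$, and so in $K$. We conclude that
$$\Ab_K=K[\kappa,\xi_1,\dots,\xi_n].$$

Set $B^\pm=\Spec\Ab^\pm$. We have shown that, over a dense open subset
$U^+\subset B^+$, the morphism $\kappa$ is smooth with irreducible symplectic
fibers. By symmetry, the same holds over a dense open subset $U^-\subset B^-$.
Let $\XC^\circ$ be the union of the preimages of $U^+$ and $U^-$. Since $\XC$
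is finite over $\C\times B^+\times B^-$, the complement of $\XC^\circ$ has
codimension at least two in $\XC$, and it meets $X_0$ in codimension at least
two.

Every component of $X_0$ has dimension $2n$ and so dominates $B^+$. Thus $X_0$
is irreducible. It has no embedded points since $\XC$ is normal. So $X_0$ is
integral and smooth in codimension one. Its normalization $X_0^\nu$ inherits
the bi-grading and the bracket, and Theorem~\ref{theo:cone} gives
$X_0^\nu\simeq(V\times V^*)/W$.

It remains to prove that $X_0$ is normal. If $\omega$ is the relative
symplectic form on $\XC^\circ$, then $\omega^n\wedge d\kappa$ trivializes the
canonical divisor of $\XC$. The divisor $X_0$ is Cartier. The different on
$X_0^\nu$ is zero, because $\XC$ and $X_0$ are smooth at the codimension one
points of $X_0$. Since $X_0^\nu$ is klt, inversion of
adjunction~\cite[Theo.~4.9]{Kol} shows that $(\XC,X_0)$ is plt near $X_0$. The
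reduced boundary of a plt pair is normal~\cite[Prop.~5.51]{KM}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $(f,g)$ be a dual pair which is transverse at infinity.
Propositions~\ref{prop:fiber} and~\ref{prop:def} give a bi-graded Poisson
isomorphism $\Ab\simeq\Zb_{\kappa c}$. Setting $\kappa=1$, we get
$X\simeq\ZC_c(V,W)$. The isomorphism sends $\Ab^+$ to $\C[V]^W$ and $\Ab^-$ to
$\C[V^*]^W$, so $f$ and $g$ become systems of parameters of these algebras.

The morphism $f$ factors as $X\to V/W\to\C^n$, with the second map finite. If
the general fiber of $f$ is connected, the second map has degree one, so
$\C[V]^W=\C[f_1,\dots,f_n]$. By the Chevalley--Shephard--Todd theorem, $W$ is
then a reflection group with degrees $d_i$.

Conversely, let $X=\ZC_c(V,W)$, and let $f$ and $g$ be homogeneous systems of
parameters of $\C[V]^W$ and $\C[V^*]^W$. Then (D1) and (D2) hold.
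Formula~\eqref{eq:hat} is valid on $\Spec\Zb_{\kappa c}$, with $G_j$ the
element $g_j$ of $\Zb^-$, and it shows that $M$ is bounded. On the fiber
$\kappa=0$, the function $\Delta$ is up to sign the product of the Jacobians
of $f$ and $g$. So $\Delta(p)\ne0$ for some $p\in\mathcal S$ with
$\kappa(p)=0$. As $\kappa$ is flat, hence open, $p$ is a limit of points where
$\kappa$ is real and positive. After rescaling, $p$ is a limit of points
$\hat x$. This proves (D3).
\end{proof}

\begin{coro}\label{coro:smooth}
A smooth $X$ admits a dual pair which is transverse at infinity if and only
if it is a product of copies of $\C^2$ and of smooth Calogero--Moser spaces of
types $\mathfrak S_m$, $G(\ell,1,m)$ and $G_4$.
\end{coro}

\begin{proof}
Such a product is a Calogero--Moser space, so Theorem~\ref{A} gives one
implication. For the other, write $X\simeq\ZC_c(V,W)$. Since
$(V\times V^*)/W$ has a Poisson smoothing, it has a symplectic
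resolution~\cite{Nam1}. So $W$ is generated by reflections~\cite{Ver}, and $X$
splits according to the irreducible factors of $W$ and the fixed space $V^W$.
The only irreducible reflection groups with a smooth Calogero--Moser space are
those listed~\cite{Bel1}.
\end{proof}

\begin{exemple}\label{ex:wild}
Conditions (D1) and (D2) alone do not suffice. Let $X$ be the closure of the
minimal nilpotent orbit of $\mathfrak{sl}_3(\C)$. It consists of the matrices
$(v_iw_j)$ of trace zero. For $k=1,2$, let $f_k$ be the sum of the entries on
the $k$-th superdiagonal and $g_k$ the sum on the $k$-th subdiagonal. They
have degrees $k$ and $-k$ for a principal one-parameter subgroup of
$\mathrm{PGL}_3(\C)$.

Condition (D1) holds because the powers of a Jordan block commute. Together
with the trace, these four functions are the coefficients of the Laurent
polynomial $(\sum v_iz^{-i})(\sum w_jz^j)$. So $\Upsilon$ is finite of degree
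$\binom42=6$. Under the conclusion of Theorem~\ref{A}, this degree would be
$d_1d_2e_1e_2/|W|=4/|W|$.
\end{exemple}

\section{Generators of the center for $H_4$}

\subsection{The group}

Let $E=\C^2$ and let $\Gamma\subset\SL(E)$ be the binary icosahedral group.
The reflection group $W$ of type $H_4$ acts on $V=E\otimes E$. It is generated
by the image of $\Gamma\times\Gamma$ and the flip of the two
factors~\cite[Chap.~4]{CS}.

Klein's ring $I=\C[E]^\Gamma=\bigoplus_aI_a$ has as a basis the monomials
$F_{12}^iF_{20}^jF_{30}^l$ with $l\le1$, where $F_p$ has degree $p$. The zeros
of each $F_p$ in $\mathbb P(E)$ are simple and form one $\Gamma$-orbit, and
the three orbits are distinct. We have $\dim I_a\le1$ for $a<60$. For
$a\le30$, the space $I_a$ is non-zero exactly when $a\in\{0,12,20,24,30\}$.

\subsection{Reduction modulo the quadrics}

Write $V\times V^*=E\otimes E\otimes L$ with $L=\C^2$. The bi-grading is given
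by the diagonal torus of $\GL(L)$. Let $A=\C[V\times V^*]^W$, and let $\bar A$
be its quotient by the three polarizations of the invariant quadratic form.

Let $F\in I_b$, and let $k\ge b$ be even. We denote by
$[F]_k\subset\C[E\otimes L]_k$ the span of the functions
$$(m_1,m_2)\longmapsto\det(m_1,m_2)^{(k-b)/2}\,F(l_1m_1+l_2m_2),
\qquad l_1,l_2\in\C.$$
If $F\neq0$, this is an $\SL(L)$-module isomorphic to $S^b$. Write $(F,F')_j$
for the $j$-th transvectant of two binary forms. The transvectant of
$F(l_1m_1+l_2m_2)$ and $F'(l_1m_1+l_2m_2)$ in the variables $l$ is
$\det(m_1,m_2)^j\,(F,F')_j(l_1m_1+l_2m_2)$. Therefore
\begin{equation}\label{eq:transvectant}
[(F,F')_j]_{k+k'}\subset[F]_k\cdot[F']_{k'}.
\end{equation}

\begin{lem}\label{lem:segre}
The algebra $\bar A$ embeds in $\bigoplus_kI_k\otimes\C[E\otimes L]_k^\Gamma$.
Its image in degree $k$ is
$$\bar A_k=\bigl(\Sym^2(I_k)\otimes S^k\bigr)\oplus
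\bigoplus_{b<k}\bigl(I_k\otimes I_b\otimes S^b\bigr),$$
where $H\otimes F\otimes S^b$ stands for $H\otimes[F]_k$.
\end{lem}

\begin{proof}
The three quadrics define the set $Y$ of pairs of vectors of $V$ which span an
isotropic subspace. It has two components of dimension $5$, exchanged by the
flip. One of them is $Y_1=\{v\otimes m\mid v\in E,\ m\in E\otimes L\}$, and we
call the other $Y_2$. So the quadrics define a complete intersection. It is
smooth at linearly independent pairs, hence reduced.

As an $\SL(E)\times\SL(E)\times\SL(L)$-module,
$$\C[Y_1]_k=\C[E]_k\otimes\C[E\otimes L]_k
=\bigoplus_{b\le k,\ b\equiv k\bmod2}S^k\otimes S^b\otimes S^b.$$
The space $\C[Y]_k$ injects into $\C[Y_1]_k\oplus\C[Y_2]_k$ and surjects onto
both summands. Their only common constituent is $S^k\otimes S^k\otimes S^k$,
which occurs once in $\C[E\otimes E\otimes L]_k$. Hence
$$\C[Y]_k=(S^k\otimes S^k\otimes S^k)\oplus
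\bigoplus_{b<k,\ b\equiv k\bmod2}
\bigl((S^k\otimes S^b)\oplus(S^b\otimes S^k)\bigr)\otimes S^b,$$
and the flip exchanges the first two tensor factors. Now take $W$-invariants
and restrict to $Y_1$.
\end{proof}

\subsection{System of generators}

\begin{lem}\label{lem:klein}
Let $p\in\{12,20\}$. Each $I_b$ is spanned by transvectants $(P,Q)_j$ of
homogeneous elements of $I$ with $\deg P\le p$ and $\deg Q\le\max(p,b-p+2)$.
\end{lem}

\begin{proof}
The elements of $F_pI_{b-p}$ are of this form, with $j=0$. A homogeneous
invariant which vanishes at one zero of $F_p$ is divisible by $F_p$. So
$I_b/F_pI_{b-p}$ has dimension at most one, and it is non-zero exactly when
$b$ lies in
$$\Lambda_{12}=\{0,20,30,40,\dots\}\qquad\text{or}\qquad
\Lambda_{20}=\{0,12,24,30,36,42,\dots\},$$
according to the value of $p$. Assume that $b\in\Lambda_p$.

If $b-p+2$ is a positive element of $\Lambda_p$, choose $Q\in I_{b-p+2}$ not
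divisible by $F_p$. By Euler's identity, the Jacobian $(F_p,Q)_1$ does not
vanish at the simple zeros of $F_p$, so it spans the quotient.

The remaining values are $b\in\{0,20\}$ for $p=12$, and $b\in\{0,12,24,36\}$
for $p=20$. In these degrees $I_b$ is a line. It is spanned by $1$, by
$F_{12}$, by $F_{12}\cdot F_{12}$, or by the Hessian $(F_p,F_p)_2$. The
Hessian is non-zero because $F_p$ is not a power of a linear form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\bar{\mathfrak m}$ be the augmentation ideal of $\bar A$. Let
$k\notin\{0,12,20,30\}$ be such that $I_k\ne0$. We claim that
$\bar A_k\subset\bar{\mathfrak m}^2$, and we treat in turn the summands of
Lemma~\ref{lem:segre}.

The summands with $b=k$ or $b=k-2$ are generated under $\SL(L)$ by elements of
bi-degree $(k,0)$ or $(k-1,1)$. The algebra $\C[V]^W$ is generated in degrees
$2$, $12$, $20$, $30$. By Solomon's theorem~\cite{Sol}, the invariants which
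are linear in the second vector are generated over $\C[V]^W$ by the
differentials of these generators. So these summands lie in
$\bar{\mathfrak m}^2$.

Now let $b\le k-4$. The monomial basis shows that $I_k$ is spanned by products
$F_pH$ with $p\in\{12,20\}$, $H\in I_{k-p}$ and $k-p\ge p$. Let $P$ and $Q$ be
as in Lemma~\ref{lem:klein}. Since $\dim I_p=1$, Lemma~\ref{lem:segre} gives
$F_p\otimes[P]_p\subset\bar A_p$. Moreover, either $\deg Q<k-p$ or
$\deg Q=k-p=p$, and in both cases $H\otimes[Q]_{k-p}\subset\bar A_{k-p}$.
By~\eqref{eq:transvectant},
$$F_pH\otimes[(P,Q)_j]_k\subset\bar A_p\cdot\bar A_{k-p}.$$
By Lemma~\ref{lem:klein}, these spaces span $I_k\otimes I_b\otimes S^b$. This
proves the claim.

On the other hand, none of $12$, $20$, $30$ is a sum of two positive degrees
occurring in $I$. Therefore
$$\bar{\mathfrak m}/\bar{\mathfrak m}^2\simeq
\bar A_{12}\oplus\bar A_{20}\oplus\bar A_{30}.$$
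The three quadrics are indecomposable in $A$, so a minimal space of generators
of $A$ consists of them and of lifts of these three spaces. The table now
follows from Lemma~\ref{lem:segre}.

Each of the $11$ simple summands in the table contains exactly one line of
$\Z$-degree $0$. By the graded Nakayama lemma, bi-homogeneous lifts of a
minimal system of generators of $A$ form a minimal system of generators of the
$\C[\CC]$-algebra $\Zb$ (see~\cite[\S3.B]{BT}).
\end{proof}

\begin{rema}
The generators of $\Z$-degree $0$ have bi-degrees $(1,1)$, $(6,6)$, $(10,10)$
and $(15,15)$, with multiplicities $1$, $2$, $3$ and $5$.
\end{rema}

\end{document}
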